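\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\df}{{\rm d}f}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Ann}{{\rm Ann}\,}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\wt}{\widetilde{w}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
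\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\head}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}
\begin{document}
\title[Degeneration of pole order spectral sequences in all degrees]
{Degeneration in all degrees of pole order spectral sequences for homogeneous polynomials with arbitrary singular loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For a homogeneous polynomial of $n$ variables and degree $d$, M.~Saito gave a numerical test for the $E_r$-degeneration of the pole order spectral sequence in degrees below $nd$, under a strong hypothesis on the singularities. We give a test for the highest cohomology which allows arbitrary singularities and covers all degrees. The original test does not cover all degrees: the differential $\ddd_3$ can vanish up to degree $c\,d^{\,n-2}$ and be nonzero in every large degree. We also prove that the entire spectral sequence degenerates at $E_{p+3}$, where $p$ is at most the maximal projective dimension of the modules of logarithmic forms. In particular, it degenerates at $E_3$ for every strongly free divisor, in any dimension and without local weighted homogeneity. These bounds are optimal.
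\end{abstract}
\maketitle

\head{Introduction}
Let $f\in R:=\C[x_1,\dots,x_n]$ be a homogeneous polynomial of degree $d$, not necessarily reduced, with $n,d\ges3$. Put $Z:=\{f=0\}\subset\PP^{n-1}$ and $U:=\PP^{n-1}\setminus Z$. We write $\R_f$ for the set of roots of $b_f(-s)$, where $b_f$ is the Bernstein-Sato polynomial, and $\R_Z\subset\R_f$ for the union of the corresponding sets for the germs $(Z,z)$.
\sk
Let $\Om^{\bullet}$ be the complex of polynomial forms on $\C^n$, graded by $\deg x_i=\deg\ddd x_i=1$. The two differentials $\df\wedge$ and $\ddd$ define the (microlocal) {\it pole order spectral sequence}, which converges to the reduced Milnor cohomology of $f$, see \cite{Di}, \cite{DiSa}, \cite{Sa3}. Its $E_1$-term is the cohomology of $(\Om^{\bullet},\df\wedge)$. The three highest rows are
$$M:=H^n_{\df\wedge}(\Om^{\bullet}),\quad N:=H^{n-1}_{\df\wedge}(\Om^{\bullet})(-d),\quad Q:=H^{n-2}_{\df\wedge}(\Om^{\bullet})(-2d).$$
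Following \cite{Sa3}, we write $M^{(r)},N^{(r)},Q^{(r)}$ for the corresponding rows of $E_r$, and $\mu_k^{(r)},\nu_k^{(r)},\rho_k^{(r)}$ for their dimensions in degree $k$. Thus $\ddd_r$ maps $N^{(r)}_{k+rd}$ to $M^{(r)}_k$. By \cite[Theorem~2]{Sa1}, we have $k/d\in\R_f$ if $\mu_k^{(\infty)}\ne0$, and the converse holds when $k/d+\N$ does not meet $\R_Z$. So one wants to know at which $r$ the computation can be stopped. The main theorem of \cite{Sa3} gives the following test.
\msn
{\bf Theorem~1} (Saito \cite[Theorem~2]{Sa3}). {\it Assume that the singularities of general hyperplane sections of $Z$ are isolated and weighted homogeneous. Let $r\in[2,n]$, and let $\beta\in\frac1d\Z_{>0}$ with $\beta<\min\R_f+\frac1d$. Assume that, for $i\in[1,d]$,
$$\sum_{k\equiv i\ ({\rm mod}\ d),\ k/d\les n-\beta}\bigl(\mu_k^{(r)}-\nu_k^{(r)}+\rho_k^{(r)}\bigr)\les(-1)^{n-1}\bigl(\chi(U)-\delta_{i,d}\bigr),\leqno(1)$$
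and that
$$\mu^{(r)}_{k-md}\,\nu_k^{(r)}=0\quad(k/d\les n-\beta,\ m\ges r).\leqno(2)$$
Then $\mu_k^{(r)}=\mu_k^{(\infty)}$ for $k/d\les n-\beta$.}
\ms
The first hypothesis forces $\dim{\rm Sing}\,Z\les1$, and the conclusion concerns finitely many degrees. Degeneration in {\it all} degrees was obtained in the following cases. If $Z$ has only isolated singularities, it holds at $E_2$ exactly when these are weighted homogeneous \cite{Sa2}, \cite{DiSa}. For $n=4$, it holds at $E_3$ for strongly free, locally positively weighted homogeneous divisors \cite[Theorem~4.10]{Sa3} and for essential reduced hyperplane arrangements \cite{Sa4}. The last two results were motivated by conjectures of Dimca and Sticlaru \cite{DiSt}.
\sk
Our first theorem removes both restrictions of Theorem~1. We keep the $E_1$-term, and replace $\ddd$ by $\ddd_\ga:=\ddd+\ddd\ga\wedge$ for some $\ga\in R$. For $r\ges2$, let $B_{r-1}(\ga)\subset\Om^n$ consist of the forms
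$$\ddd_\ga\eta_{r-2}-\df\wedge\eta_{r-1}\quad\hbox{with}\quad\df\wedge\eta_0=0,\ \ \df\wedge\eta_j=\ddd_\ga\eta_{j-1}\ \ (1\les j\les r-2).$$
Put $M^{(r)}(\ga):=\Om^n/B_{r-1}(\ga)$ and $M^{(\infty)}(\ga):=\Om^n/\bigcup_rB_r(\ga)$. Then $M^{(r)}(0)=M^{(r)}$, see \cite[Proposition~1.3]{Sa3}.
\sk
Let $\Delta$ be the discriminant on $R_d$, and $\Delta_f$ the nonzero term of lowest degree in its Taylor expansion at $f$. We take
$$\ga=g+\ell\quad\hbox{with}\quad g\in R_d,\quad\ell\in R_1,\quad\Delta_f(g)\ne0.\leqno(3)$$
A general $g$ satisfies the last condition. For $k>0$, set
$$j_k:=\max\bigl(\{0\}\cup\{j\in\N\mid k/d+j\in\R_Z\}\bigr).$$
This is zero for all but finitely many $k$.
\msn
{\bf Theorem~2.} {\it Let $f$ be any homogeneous polynomial, let $\ga$ be as in $(3)$, and let $r\ges2$. Assume
$$\dim M^{(r)}(\ga)\les(d-1)^n.\leqno(4)$$
Then $(4)$ is an equality, and $\mu_k^{(r+j_k)}=\mu_k^{(\infty)}$ for every $k$. If moreover
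$$\mu_k^{(r)}\,\nu^{(r)}_{k+md}=0\quad(r\les m<r+j_k),\leqno(5)$$
then $\mu_k^{(r)}=\mu_k^{(\infty)}$ for every $k$. Condition $(4)$ is equivalent to $M^{(r)}(\ga)=M^{(\infty)}(\ga)$, and it holds for $r\gg0$.}
\ms
Unlike (1), condition (4) involves only the highest row. By the next proposition, whenever it holds for a general $\ell$, it can be verified by exhibiting finitely many elements of $B_{r-1}(\ga)$.
\msn
{\bf Proposition~1.} {\it Fix $g$, and let $\ell$ be general. If $\Om^n_{m+1}\subset\Om^n_{\les m}+B_{r-1}(\ga)$ for some $m\ges n$, then $\Om^n_{\les m}$ spans $M^{(r)}(\ga)$.}
\ms
Our second theorem bounds the page of degeneration for all rows, with no test at all. Set $A^j:=\Ker(\df\wedge:\Om^j\to\Om^{j+1})$, and
$$p_f:=\#\bigl\{i\ges1\ \big|\ \Ext^i_R(A^j,\Om^n)\ne0\ \hbox{for some}\ j\ges i+2\bigr\}.$$
The $A^j$ are direct factors of the modules of logarithmic forms along $f^{-1}(0)_{\rm red}$. Hence $p_f$ is at most the maximal projective dimension of these modules. We also have $p_f\les n-3$, since $A^n$ is free.
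\msn
{\bf Theorem~3.} {\it For any homogeneous polynomial $f$, the pole order spectral sequence degenerates at $E_{p_f+3}$, in all rows and all degrees.}
\ms
A reduced projective hypersurface is {\it strongly free} if its affine cone is free in the sense of \cite{SaK}. The following extends the $E_3$-degeneration in \cite[Theorem~4.10]{Sa3} to any $n$, and removes the hypothesis of local weighted homogeneity.
\msn
{\bf Corollary~1.} {\it If $Z_{\rm red}$ is strongly free, the pole order spectral sequence degenerates at $E_3$. If $Z_{\rm red}$ is only free at each point, the $\ddd_r$ for $r\ges3$ vanish in all sufficiently large degrees.}
\ms
Here $E_3$ cannot be replaced by $E_2$ for any $n$, and the bound in Theorem~3 is attained for each value of $p_f$, see (4.5--6) below.
\sk
Finally, one may ask whether the hypotheses of Theorem~1 already imply its conclusion for every $k$. They do not, even for surfaces in $\PP^3$ with one singular point. So a test for all degrees has to differ from (1--2).
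\msn
{\bf Theorem~4.} {\it For each $n\ges4$ there is $c>0$ such that, for infinitely many $d$, some $f$ of degree $d$ has the following properties. The hypersurface $Z$ has exactly one singular point, and the hypotheses of Theorem~$1$ hold with $r=3$. We have $\mu_k^{(3)}=\mu_k^{(\infty)}$ and $\nu_k^{(3)}=0$ for $k\les c\,d^{\,n-2}$, whereas $\mu_k^{(3)}\ne\mu_k^{(\infty)}$ for every $k\gg0$.}
\msn
{\bf Remark~1.} We do not claim that (4) is necessary for the degeneration of the untwisted spectral sequence. We also do not know whether the phenomenon in Theorem~4 can occur for $r=2$.
\msn
{\bf Remark~2.} Theorem~2 rests on Kashiwara's description \cite{Ka} of the characteristic variety of the $D$-module generated by $f^s$. For Theorem~3 we pull back a duality pairing to a resolution. This idea comes from the proof of the Brian\c con-Skoda theorem by Lipman and Teissier \cite{LiTe}. The relation between $A^{\bullet}$ and logarithmic forms is taken from \cite[4.7]{Sa3} and \cite{BaSa}. Duality for the logarithmic complexes of free divisors was developed in \cite{CaNa}.
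\ms
In Section~1 we express degeneration in terms of torsion. In Section~2 we prove Theorem~2 and Proposition~1. In Section~3 we prove Theorem~3 and Corollary~1. In Section~4 we construct the examples for Theorem~4 and for the optimality of the bounds.

\head{1. Pole order spectral sequences and torsion}
In this section we describe the spectral sequence by a complex of $\C[u]$-modules.
\msn
{\bf 1.1.~The complexes $K(\ga)$.} Let $u$ be a variable of degree $d$. For $\ga\in R$, set
$$K(\ga):=(\Om^{\bullet}[u],\,u\,\ddd_\ga-\df\wedge),\qquad H(\ga):=H^nK(\ga).$$
We write $K:=K(0)$, and denote its differential by $\delta$. We grade $K^j$ as $\Om^j[u](-(n-j)d)$, so that $\delta$ preserves degrees. {\it Torsion} always means $u$-power torsion. It is called {\it bounded} if a single power of $u$ kills it.
\sk
Up to signs, the pole order spectral sequence is the one defined by the $u$-adic filtration, compare \cite[1.1--3]{Sa3}. The $j$th row of $E_r$ consists of the classes mod $u$ of those $x\in K^j$ for which $\delta x=u^ry$ for some $y$. Such a class is zero in $E_r$ if and only if $u^{r-1}x\in\delta K+u^rK$. The differential is given by $\ddd_r[x]=[y]$.
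\msn
{\bf 1.2.~Lemma.} {\it Write $H=H(\ga)$.
\sk\noindent
{\rm(i)} We have $M^{(r)}(\ga)=H/(uH+\Ker u^{r-1})\cong u^{r-1}H/u^rH$.
\sk\noindent
{\rm(ii)} If the torsion of $H$ is bounded and $M^{(r)}(\ga)=M^{(\infty)}(\ga)$, then $u^{r-1}$ kills it.
\sk\noindent
{\rm(iii)} If $u^{r-1}$ kills the torsion elements of $H^j(K)_k$, then for $m\ges r$ the differential $\ddd_m$ into degree $k$ of the $j$th row vanishes.}
\msn
{\it Proof.} By definition, $\om\in B_{r-1}(\ga)$ means that $u^{r-1}\om$ is congruent mod $u^r$ to the coboundary of some $\sum_ju^j\eta_j$. This gives (i).
\sk
In (ii), the torsion $T$ is contained in $uH+\Ker u^{r-1}$, and hence in $uT+\Ker u^{r-1}$. So $u^{r-1}T=u^rT=\cdots=0$.
\sk
In (iii), if $\delta x=u^my$, then $y$ is a cocycle whose class is torsion. So $u^{m-1}y\in\delta K$, and $[y]=0$ in $E_m$. The lemma follows.

\head{2. Proof of the degeneration criterion}
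In this section we prove Theorem~2 and Proposition~1, using one $D$-module from which all the $H(\ga)$ are obtained.
\msn
{\bf 2.1.~The modules $\Hc$ and $\Nc$.} Let $D$ be the Weyl algebra of $\C^n$. We write $f_i,g_i,\ga_i$ for partial derivatives. Set
$$\Hc:=D[u]\big/\textstyle\sum_iD[u](u\dd_i+f_i).$$
Its torsion $\Tc$ is bounded, since $D[u]$ is noetherian. The quotient $\Nc:=\Hc/\Tc$ is the $D[u]$-submodule of $\Hc[u^{-1}]=R[u,u^{-1}]\,e^{-f/u}$ generated by $e^{-f/u}$. For a left $D$-module $L$, put
$$\Phi_\ga(L):=L\big/\textstyle\sum_i(\dd_i+\ga_i)L.$$
We have $\Phi_\ga(D[u])=R[u]$. For $q\in R[u]$, the class of $q\cdot(u\dd_i+f_i)$ in this quotient is $-u(\dd_i(q)+\ga_iq)+f_iq$. Identifying $R$ with $\Om^n$, we get
$$\Phi_\ga(\Hc)=H(\ga),\qquad\Phi_\ga(\Nc)=H(\ga)/(\hbox{image of }\Tc).\leqno(2.1.1)$$
\sk
For $P\in D$ there are $q_j\in R$ with $P\varphi(f)=\sum_jq_j\varphi^{(j)}(f)$ for every function $\varphi$. If $Pf^s=0$, all the $q_j$ vanish. So the ideal $\Ann f^s\subset D$ kills $e^{-f/u}$.
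\sk
Let $\theta:=\frac1d\sum_ix_i\dd_i$. Then $\theta f^s=sf^s$, so that $D[s]f^s=Df^s$. By \cite[Theorem~5.3]{Ka}, the common zero set of the principal symbols of the elements of $\Ann f^s$ is
$$W:=\hbox{the closure of }\{(x,\tau\,\df(x))\mid x\in\C^n,\ \tau\in\C\}\subset T^*\C^n.$$
\msn
{\bf 2.2.~Lemma.} {\it Assume $\Delta_f(g)\ne0$. If $(x,\xi)\in W$ satisfies $\df(x)=0$ and $\xi=-\ddd g(x)$, then $(x,\xi)=(0,0)$.}
\msn
{\it Proof.} It suffices to exclude $x\ne0$. If $x\ne0$ and $\xi=0$, every $f+tg$ is singular at $x$, and hence $\Delta_f(g)=0$.
\sk
If $x\ne0$ and $\xi\ne0$, write $(x,\xi)=\lim\,(x^{(j)},\tau_j\df(x^{(j)}))$. Then $\tau_j\to\infty$, since $\df(x)=0$. The map $R_d\ni q\mapsto\ddd q(x)\in\C^n$ is surjective. So there are forms $g^{(j)}\to g$ with $\ddd g^{(j)}(x^{(j)})=-\tau_j\df(x^{(j)})$, and we get $\Delta(f+g^{(j)}/\tau_j)=0$. Multiplying by $\tau_j^{\deg\Delta_f}$ and passing to the limit, we again obtain $\Delta_f(g)=0$. This proves the lemma.
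\msn
{\bf 2.3.~Proposition.} {\it For $\ga$ as in $(3)$, the torsion of $H(\ga)$ is bounded, and we have $\dim M^{(\infty)}(\ga)=(d-1)^n$.}
\msn
{\it Proof.} Let $O:=\C[u]_{(u)}$. We first show that $\Phi_\ga(\Nc)\otimes_{\C[u]}O$ is finite over $O$.
\sk
Filter $O\otimes_\C D$ by giving weight $1$ to $x_i$, weight $d-1$ to $\dd_i$, and weight $0$ to $O$. The associated graded ring is $O[x,\xi]$, and the symbol of $\dd_i+\ga_i$ is $\xi_i+g_i$. Let ${\mathfrak a}$ be the ideal of symbols of the operators killing $e^{-f/u}$. The associated graded module of $\Phi_\ga(\Nc)\otimes O$ is a quotient of
$$S:=O[x,\xi]\big/\bigl({\mathfrak a}+(\xi_1+g_1,\dots,\xi_n+g_n)\bigr).$$
The ideal ${\mathfrak a}$ contains the $u\xi_i+f_i$. It also contains the usual principal symbols of $\Ann f^s$. Indeed, $\Ann f^s$ is graded for $\deg x_i=1$, $\deg\dd_i=-1$. The weight of a monomial is its degree plus $d$ times its order, so the two kinds of symbols agree on homogeneous operators.
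\sk
By Lemma~(2.2), $S/uS$ is therefore finite dimensional. Applying Nakayama's lemma to each graded piece, we see that $S$ is finite over $O$. Hence so is $\Phi_\ga(\Nc)\otimes O$.
\sk
The torsion of $\Phi_\ga(\Nc)$ is thus bounded, and so is that of $H(\ga)$ by (2.1.1). Moreover, $H(\ga)\otimes O$ modulo torsion is a finite free $O$-module. Its reduction mod $u$ is $M^{(\infty)}(\ga)$ by Lemma~(1.2)(i). Its rank is the dimension over $\C(u)$ of
$$\C(u)[x]\big/\textstyle\sum_i(\dd_i+\ga_i-f_i/u)\,\C(u)[x].$$
Since $\Delta(f-ug)\ne0$, the leading terms $g_i-f_i/u$ form a regular sequence of forms of degree $d-1$. Filtering the Koszul complex of these commuting operators by degree, we find that the rank is $(d-1)^n$. This proves the proposition.
\ms
We now turn to $\ga=0$. Here $\Phi_0(\Nc)$ is a graded quotient of $H(0)$.
\msn
{\bf 2.4.~Lemma.} {\it If $k/d\notin\R_Z$, then $u:\Phi_0(\Nc)_{k-d}\to\Phi_0(\Nc)_k$ is injective.}
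\msn
{\it Proof.} Write $\Mc:=\Nc/u\Nc=D/I$. The functor $\Phi_0$ is the highest cohomology of the de Rham complex. By the long exact sequence, it is enough to show that
$$H^{n-1}(\Om^{\bullet}\otimes_R\Mc)_k=0,$$
where the generator of $\Mc$ has degree $0$.
\sk
The left ideal $I$ is graded, so right multiplication by $\theta$ defines an endomorphism $s$ of $\Mc$. Since $I$ contains $\Ann f^s$ and $f$, the polynomial $b_f(s)$ kills $\Mc$. Hence $\Mc=\bigoplus_\al\Mc^\al$, with $s+\al$ nilpotent on $\Mc^\al$. For the same reason, $\Mc$ is supported on $f^{-1}(0)$, and its stalk at a point $x\ne0$ is killed by the local Bernstein-Sato polynomial of $Z$ at the image of $x$. So $\Mc^\al$ is supported at the origin if $\al\notin\R_Z$. By Kashiwara's equivalence \cite[Theorem~1.6.1]{HTT}, it is then a direct sum of copies of $\C[\dd_1,\dots,\dd_n]$, and its de Rham cohomology is concentrated in cohomological degree $n$.
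\sk
Let $\iota$ be the contraction with $\theta$. On the degree $k$ part of $\Om^{\bullet}\otimes_R\Mc$, we have $\ddd\iota+\iota\ddd=k/d+s$. So only $\Mc^{k/d}$ contributes to the cohomology in degree $k$, and the lemma follows.
\msn
{\bf 2.5.~Proof of Theorem~2.} Since $M^{(\infty)}(\ga)$ is a quotient of $M^{(r)}(\ga)$, Proposition~(2.3) gives the equality in (4) and the last sentence of the theorem. By Lemma~(1.2)(ii), condition (4) then implies that
$$u^{r-1}\ \hbox{kills the torsion of}\ H(\ga).\leqno(2.5.1)$$
\sk
Let $\om\in H(0)_k$ be a torsion element. By Lemma~(2.4) and the definition of $j_k$, the image of $u^{j_k}\om$ in $\Phi_0(\Nc)$ is zero. So $u^{j_k}\om$ is the image of some $\tau\in\Tc$, by (2.1.1).
\sk
Let $\mm:=(x_1,\dots,x_n)$. For $m>0$, let $\Hc'\subset\Hc$ be the image of $D[u]\,\mm^m$, and put $L:=\Hc/\Hc'$. Each element of $L$ is killed by a power of $\mm$. So $e^{\pm\ga}$ act on $L$, and $e^\ga(\dd_i+\ga_i)=\dd_i\,e^\ga$.
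\sk
Choose $q\in R$ with $q\tau=e^{-\ga}\tau$ in $L$. Since $q\tau\in\Tc$, its image in $H(\ga)$ is torsion. By (2.5.1) we get $u^{r-1}q\tau\in\sum_i(\dd_i+\ga_i)\Hc$. Passing to $L$ and applying $e^\ga$, we obtain
$$u^{r-1}\tau\in\textstyle\sum_i\dd_i\Hc+\Hc'.$$
The image of $\Hc'$ in $H(0)$ lies in degrees at least $m$. As $m$ is arbitrary, it follows that $u^{r-1+j_k}\om=0$.
\sk
By Lemma~(1.2)(i) we conclude that $\mu_k^{(r+j_k)}=\mu_k^{(\infty)}$. Under (5), the differentials $\ddd_m:N^{(m)}_{k+md}\to M^{(m)}_k$ with $r\les m<r+j_k$ vanish as well, so that $\mu_k^{(r)}=\mu_k^{(\infty)}$. Theorem~2 is thus proved.
\msn
{\bf 2.6.~Proof of Proposition~1.} The operators $y_i:=\dd_i+g_i$ generate a polynomial subring $\C[y]\subset D$, and $D=\C[y]\cdot R$. If $\ell=\sum_ia_ix_i$, then $\Phi_\ga(L)$ is the fiber of the $\C[y]$-module $L$ at $y=-a$. For $r\ges1$, set
$$\Mc^{(r)}:=\Hc/(u\Hc+\Ker u^{r-1})\cong u^{r-1}\Hc/u^r\Hc.$$
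These are cyclic $D$-modules. Only finitely many of them are distinct, since $\Tc$ is bounded.
\sk
Filter $\Mc^{(r)}$ by the images $G_j$ of $\C[y]\cdot R_{\les j}$. Then $\Gr^G\Mc^{(r)}$ is a graded quotient of the commutative ring $\C[y][x]$. By generic freeness \cite[Theorem~14.4]{Ei}, there is a dense open subset of ${\rm Spec}\,\C[y]$ over which all the $\Gr^G_j\Mc^{(r)}$ are flat. Take $-a$ in this subset.
\sk
Then $\Hc/u^{r-1}\Hc$ is flat at $-a$. So $\Phi_\ga$ preserves the exactness of
$$0\to\Mc^{(r)}\to\Hc/u^r\Hc\to\Hc/u^{r-1}\Hc\to0,$$
and $\Phi_\ga(\Mc^{(r)})=M^{(r)}(\ga)$ by Lemma~(1.2)(i). Filter $M^{(r)}(\ga)$ by the images of the $\Om^n_{\les n+j}$. By flatness again, the associated graded space is the fiber of $\Gr^G\Mc^{(r)}$, which is a graded quotient ring of $R$. If it vanishes in one positive degree, it vanishes in all higher ones. Proposition~1 follows.
\msn
{\bf 2.7.~Remark.} If $\Ann f^s$ is generated by vector fields, then (4) holds with $r=2$ for general $\ell$. (See \cite[Theorem~3.26]{Wa} for a large class of such $f$.)
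\sk
Indeed, suppose that $\sum_{j=0}^mu^jP_j$ kills $e^{-f/u}$, with $P_j\in D$ and $m\ges1$. Then $P_m(1)=0$, so $P_m=\sum_iP'_i\dd_i$, and $uP_m$ may be replaced by $-\sum_iP'_if_i$. Repeating this, we get $I=\Ann f^s+\sum_iDf_i$ in (2.4). A vector field killing $f$ defines an element of $\Ker u\subset\Hc$. Hence $\Mc^{(r)}=D/I$ for all $r\ges2$, and $M^{(2)}(\ga)=M^{(\infty)}(\ga)$ by (2.6).

\head{3. Duality for logarithmic forms}
In this section we prove Theorem~3 and Corollary~1. We write $n':=n-1$ and $X:=\PP^{n'}$. As before, $\iota$ is the contraction with $\theta$, so that $\iota\,\df=f$.
\msn
{\bf 3.1.~Lemma.} {\it Let $j\ges2$. Any homogeneous class in $H^j(K)$ is represented by a closed form $\om\in A^j_k$ with $k>0$, and $u^m[\om]$ is a nonzero multiple of $[f^m\om]$. If $[\om]$ is torsion, then $f^m\om\in\ddd A^{j-1}$ for some $m$. Conversely, if $f^m\om\in\ddd A^{j-1}$, then $u^{m+1}[\om]=0$.}
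\msn
{\it Proof.} Let $x=\sum_{i=0}^lu^ix_i\in K^a$ with $a\ges1$, and assume that $\delta x$ does not involve $u$. Then $\ddd x_l=0$, so $x_l=\ddd z$ for some $z$. If $l\ges1$, subtracting $u^{l-1}\delta z$ from $x$ lowers $l$. So $x$ is congruent mod $\delta K$ to an exact form not involving $u$.
\sk
Applied to a cocycle, this gives the representative $\om$. We have $\delta(\iota\om)=\frac kd\,u\om-f\om$, which gives the assertion on $u^m[\om]$ by induction.
\sk
If $[\om]$ is torsion, then $f^m\om=\delta x$ for some $m$ and $x$. By the first paragraph we may assume $x=\ddd z$ with $z\in\Om^{j-2}$. Then $f^m\om=\ddd(\df\wedge z)\in\ddd A^{j-1}$. Finally, if $f^m\om=\ddd\om'$ with $\om'\in A^{j-1}$, then $uf^m\om=\delta\om'$. This proves the lemma.
\msn
{\bf 3.2.~Twisted logarithmic complexes.} Let $h$ be a local equation of $Z$. Let $\Ac^j\subset\Om_X^j$ be the sheaf of forms $\eta$ such that $(\ddd h/h)\wedge\eta$ is regular. This condition is imposed at the generic points of $Z$, and it does not depend on the multiplicities. So
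$$\Ac^j=\Lc^j(-Z_{\rm red})\quad\hbox{with}\quad\Lc^j:=\Om_X^j(\log Z_{\rm red}),$$
and both sheaves are reflexive. The wedge product gives
$$\Lc^i\wedge\Ac^j\subset\Ac^{i+j},\qquad\Lc^j\cong{\mathcal Hom}(\Ac^{n'-j},\Om_X^{n'}).\leqno(3.2.1)$$
Indeed, these are clear outside ${\rm Sing}\,Z_{\rm red}$, which has codimension at least $2$ in $X$.
\sk
For $k\in\Z$, the formula $\nabla=\ddd-\frac kd\,(\df/f)\wedge$ defines a flat logarithmic connection on $\OO_X(k)$. We get morphisms of complexes
$$\Ac^{\bullet}(k)\subset\Lc^{\bullet}(k)\buildrel f\over\longrightarrow\Ac^{\bullet}(k+d).\leqno(3.2.2)$$
The global sections of $\Ac^j(k)$ are the $\eta\in\Om^j_k$ with $\iota\eta=0$ and $(\df/f)\wedge\eta\in\Om^{j+1}$. Hence there is an isomorphism
$$\iota:A_k^{j+1}\buildrel\sim\over\longrightarrow\Gamma(X,\Ac^j(k)),\qquad\nabla\iota=-\iota\,\ddd,\leqno(3.2.3)$$
whose inverse is $(\df/f)\wedge$. By graded local duality, it follows that
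$$H^{n'-i}(X,\Ac^j(-k))^*\cong\Ext_R^i(A^{j+1},\Om^n)_k\quad(0\les i<n').\leqno(3.2.4)$$
\msn
{\bf 3.3.~Lemma.} {\it Let $k>0$, and let $\eta\in\Gamma(X,\Ac^j(k))$ be $\nabla$-exact on $U$. Then the map
$$\eta\wedge:\HH^{2n'-j}(X,\Ac^{\bullet}(-k))\to\HH^{2n'}(X,\Om_X^{\bullet})=\C$$
vanishes.}
\msn
{\it Proof.} Let $\pi:Y\to X$ be an embedded resolution of $Z$ which is an isomorphism over $U$, and let $E:=\pi^{-1}(Z)_{\rm red}$. If $\zeta$ is a local section of $\Ac^a$, then $\pi^*\zeta$ and $\pi^*(\ddd h/h)\wedge\pi^*\zeta$ are regular. The form $\pi^*(\ddd h/h)$ has nonzero residue along every component of $E$. So $\pi^*\zeta$ is a section of $\Om_Y^a(\log E)(-E)$.
\sk
For a class $y$ in the source of $\eta\wedge$, we thus have
$$\aligned\pi^*\eta&\in\HH^j\bigl(Y,\Om_Y^{\bullet}(\log E)\otimes\pi^*\OO_X(k)\bigr),\\
\pi^*y&\in\HH^{2n'-j}\bigl(Y,\Om_Y^{\bullet}(\log E)(-E)\otimes\pi^*\OO_X(-k)\bigr).\endaligned$$
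The wedge product maps these two complexes to $\Om_Y^{\bullet}(\log E)(-E)\subset\Om_Y^{\bullet}$, and the product of the two classes is $\pi^*(\eta\wedge y)\in\HH^{2n'}(Y,\Om_Y^{\bullet})$.
\sk
The residues of the connection on $\pi^*\OO_X(k)$ are the numbers $-km_i/d$, where the $m_i$ are the multiplicities of $\pi^*Z$. None of them is a positive integer. By Deligne's comparison theorem \cite[II, 3.14 and 6.10]{De}, restriction to $U$ is therefore an isomorphism on the first hypercohomology group above. So the class of $\pi^*\eta$ is zero, and $\pi^*(\eta\wedge y)=0$. Since $\pi^*$ is bijective on $H^{2n'}(X,\C)$, the lemma follows.
\ms
For $k>0$, let $J_k$ be the set of $i\ges1$ such that $\Ext^i_R(A^j,\Om^n)_l\ne0$ for some $j\ges i+2$ and $l\ges k$. We have $|J_k|\les p_f$.
\msn
{\bf 3.4.~Proposition.} {\it Let $\eta$ be as in Lemma~$(3.3)$, and let $p:=|J_k|$. Then $f^p\eta$ is exact in the complex $\Gamma(X,\Lc^{\bullet}(k+pd))$.}
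\msn
{\it Proof.} For $l\ges k$, consider the spectral sequence
$${}'E_1^{a,b}(l)=H^b(X,\Ac^a(-l))\Longrightarrow\HH^{a+b}(X,\Ac^{\bullet}(-l)),$$
and put $V_r(l):={}'E_r^{\,n'-j,\,n'}(l)$. There are no terms with $b>n'$, so
$$V_2(l)\supset V_3(l)\supset\cdots\supset V_\infty(l),$$
and $V_\infty(l)$ is the image of $\HH^{2n'-j}(X,\Ac^{\bullet}(-l))$.
\sk
By Serre duality and (3.2.1), the space $H^{n'}(X,\Ac^{n'-a}(-l))$ is dual to $\Gamma(X,\Lc^a(l))$. This duality is compatible with $\nabla$ up to sign, by the Leibniz rule and the vanishing of $H^{n'}(X,\Om_X^{n'-1})$. So we have a perfect pairing
$$\langle\ ,\ \rangle:H^j\bigl(\Gamma(X,\Lc^{\bullet}(l))\bigr)\times V_2(l)\to\C.\leqno(3.4.1)$$
Lemma~(3.3) says that $\langle\eta,V_\infty(k)\rangle=0$.
\sk
For $i\ges1$, the subspace $V_{i+2}(l)\subset V_{i+1}(l)$ is the kernel of a differential with values in a subquotient of
$$H^{n'-i}(X,\Ac^a(-l)),\quad\hbox{where}\quad a=n'-j+i+1\ges i+1.$$
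If $i\notin J_k$, this group vanishes. For $i<n'$ this is (3.2.4), and for $i=n'$ it follows from (3.2.3), since $-l<0$. Thus
$$V_{i+2}(l)=V_{i+1}(l)\quad(i\notin J_k,\ l\ges k).\leqno(3.4.2)$$
\sk
Multiplication by $f$ induces a morphism of spectral sequences ${}'E(l+d)\to{}'E(l)$. On each sheaf it factors as
$$\Ac^a(-l-d)\subset\Om_X^a(-l-d)\buildrel f\over\longrightarrow\Ac^a(-l).$$
By Bott's formula \cite{Bo}, we have $H^b(X,\Om^a_X(-l-d))=0$ for $b<n'$. So this morphism is zero on all terms with $b<n'$, and therefore
$$f\,V_{i+1}(l+d)\subset V_{i+2}(l)\quad(i\ges1,\ l\ges k).\leqno(3.4.3)$$
\sk
Using (3.4.3) for $i\in J_k$ and (3.4.2) for the other $i$, we get $f^pV_2(k+pd)\subset V_\infty(k)$. Hence $\langle f^p\eta,x\rangle=\langle\eta,f^px\rangle=0$ for every $x\in V_2(k+pd)$. As (3.4.1) is perfect, the proposition follows.
\msn
{\bf 3.5.~Proof of Theorem~3.} The $0$th row of $E_1$ is zero, so we need only consider differentials into the $j$th row with $j\ges2$. Take a homogeneous torsion class in $H^j(K)$, and represent it by $\om\in A^j_k$ as in Lemma~(3.1). Then $f^m\om\in\ddd A^{j-1}$ for some $m$. So $\eta:=\iota\om$ is $\nabla$-exact on $U$, by (3.2.3).
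\sk
Let $p=|J_k|$. By Proposition~(3.4) and (3.2.2), the form $f^{p+1}\eta$ is exact in the complex of global sections of $\Ac^{\bullet}(k+(p+1)d)$. This means that $f^{p+1}\om\in\ddd A^{j-1}$. Lemma~(3.1) now gives
$$u^{|J_k|+2}\,[\om]=0.\leqno(3.5.1)$$
Since $|J_k|\les p_f$, Theorem~3 follows from Lemma~(1.2)(iii).
\msn
{\bf 3.6.~Proof of Corollary~1.} Multiplication by $f_{\rm red}$ identifies the logarithmic $j$-forms along $f^{-1}(0)_{\rm red}$ with the $\eta\in\Om^j$ such that $(\df/f)\wedge\eta\in\Om^{j+1}$. The identity
$$\eta=(\df/f)\wedge\iota\eta+\iota\bigl((\df/f)\wedge\eta\bigr)$$
shows that this module is $A^j\oplus\iota A^{j+1}$. For a free divisor, all the modules of logarithmic forms are free \cite{SaK}. So in the strongly free case the $A^j$ are free, and $p_f=0$.
\sk
If $Z_{\rm red}$ is free at each point, the $A^j$ are locally free outside the origin. The modules $\Ext^i_R(A^j,\Om^n)$ with $i\ges1$ then have finite length. Hence $J_k=\emptyset$ for $k\gg0$, and we apply (3.5.1) and Lemma~(1.2)(iii). Corollary~1 is thus proved.
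\msn
{\bf 3.7.~Remark.} For $n=4$, the only module occurring in the definition of $p_f$ is $\Ext^1_R(A^3,\Om^4)$. Up to a shift, it is dual to $H^1_{\mm}M$. So the $E_3$-degeneration holds for every surface in $\PP^3$ with $H^1_{\mm}M=0$, whatever $H^0_{\mm}M$ may be.

\head{4. Examples}
In this section we prove Theorem~4, and show that Theorem~3 and Corollary~1 are optimal. Except in (4.6), we assume $n'=n-1\ges3$.
\msn
{\bf 4.1.~A family of hypersurfaces.} Choose large primes $a_1<\dots<a_{n'}\les2a_1$, and put $a:=a_{n'}$. Choose a prime $d$ with $n'a<d\les2n'a$. For $\ka\in\N^{n'}$, set
$$w(\ka):=\textstyle\sum_i\ka_i/a_i,\qquad\wt(\ka):=\sum_i(\ka_i+1)/a_i.$$
We call $\ka$, or the monomial $z^\ka$, {\it basic} if $\ka_i\les a_i-2$ for all $i$. Put
$$\ka^0:=(a_1-2,\dots,a_{n'}-2),\qquad\sigma:=w(\ka^0)=n'-\textstyle\sum_i2/a_i.$$
If $\wt(\ka)\in\frac1d\Z$, then $a_i$ divides $\ka_i+1$ for every $i$. Hence
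$$\wt(\ka)\notin\tfrac1d\Z\quad\hbox{if}\quad w(\ka)\les\sigma.\leqno(4.1.1)$$
\sk
Let $S$ be a set of basic exponents with $w(\ka)>1$, and let $t_\ka\in\C$. Define
$$h:=\textstyle\sum_iz_i^{a_i}+\sum_{\ka\in S}t_\ka z^\ka+\varphi(z),\qquad f:=x_n^d\,h(x_1/x_n,\dots,x_{n'}/x_n),$$
where $\varphi$ is a general form of degree $d$ in $z_1,\dots,z_{n'}$. The monomials of $\varphi$ have weight $w>n'>\sigma$. By Bertini's theorem, $(0:\dots:0:1)$ is the only singular point of $Z$.
\msn
{\bf 4.2.~Local calculation.} We use the standard weight filtration for semi-weighted-homogeneous singularities, see for instance \cite{BGMM}. Give weight $1/a_i$ to $z_i$ and weight $1$ to a new variable $v$. Consider the Koszul complex of the operators $v\dd_i-h_i$ on $\C[[z,v]]$. Its associated graded complex is the one for $\sum_iz_i^{a_i}$. So its only nonzero cohomology is the formal Brieskorn lattice
$$G:=\C[[z,v]]\big/\textstyle\sum_i(v\dd_i-h_i)\,\C[[z,v]],$$
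and $\Gr\,G$ has the basis $v^jz^\ka$ with $j\in\N$ and $\ka$ basic.
\sk
For $\al\in\frac1d\Z$, the operator $L_\al:=h+v^2\dd_v-\al v$ acts on $G$, and $vL_\al=L_{\al+1}v$. Set
$$\psi:=\textstyle\sum_iz_ih_i/a_i-h=\sum_{\ka\in S}c_\ka z^\ka+(\hbox{terms of weight}>\sigma),$$
where $c_\ka:=(w(\ka)-1)t_\ka$. The element $\sum_ia_i^{-1}(v\dd_i-h_i)(z_iz^\la)$ vanishes in $G$. This gives, for any $\la\in\N^{n'}$,
$$L_\al(v^jz^\la)=(\wt(\la)+j-\al)\,v^{j+1}z^\la-v^j\psi z^\la.\leqno(4.2.1)$$
By (4.1.1), the map $\Gr\,L_\al$ is injective, with image $v\,\Gr\,G$. Since $G$ is complete, $L_\al$ is injective, and
$$\aligned&\hbox{the basic monomials form a basis of }{\rm Coker}\,L_\al,\\
&\hbox{and all elements of weight}>\sigma\hbox{ vanish in it.}\endaligned\leqno(4.2.2)$$
Put $T_k:={\rm Coker}\,L_{k/d-1}$. Then $T:=\bigoplus_kT_k$ is a graded $\C[u]$-module, on which $u:T_k\to T_{k+d}$ is induced by $v$. By (4.2.2) we have $u^{n'}T=0$.
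\msn
{\bf 4.3.~Lemma.} {\it We have $H^j(K)=0$ for $j<n$. The torsion of $H^n(K)$ is isomorphic to a graded submodule of $T$ which contains $T_k$ for $k\gg0$.}
\msn
{\it Proof.} On $\{x_n\ne0\}$, use the coordinates $y=x_n$ and $z_i=x_i/x_n$, and put $v=u/y^d$. Let $K'$ be obtained from $K[y^{-1}]$ by completing each graded piece with respect to $(z,v)$. We have
$$\delta=y^d\bigl(v\,\ddd_z-\ddd h\wedge{}+(\ddd y/y)\wedge(v\,y\dd_y-d\cdot h)\bigr),$$
where $y\dd_y$ acts on $y^{k-d}v^j$ as multiplication by $k-d-jd$. So $K'_k$ is an extension of two shifted copies of the Koszul complex in (4.2), and the connecting map is a nonzero multiple of $L_{k/d-1}$. Hence $H^n(K')=T$, and $H^j(K')=0$ for $j\ne n$.
\sk
The restriction ${\mathbf R}\Gamma(\C^n\setminus\{0\},K/u^m)\to K'/u^m$ is a quasi-isomorphism. For $m=1$ this holds because the Koszul cohomology sheaves on $\PP^{n'}$ are supported at the singular point. The general case follows by induction on $m$.
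\sk
Since the $\Om^j$ are free, ${\mathbf R}\Gamma_{\mm}(K/u^m)$ is the complex $H^n_{\mm}(\Om^{\bullet})[u]/u^m$ shifted by $n$. Let $C^{\bullet}$ be the degreewise inverse limit of the complexes $H^n_{\mm}(\Om^{\bullet})[u]/u^m$. In each degree, the long exact sequence of local cohomology for $K/u^m$ consists of finite dimensional spaces. So we may pass to the limit in $m$. We get $H^j(K)=0$ for $j<n$, together with an exact sequence
$$0\to H^0(C)\to H^n(K)\to T\to H^1(C)\to0.$$
Here $H^0(C)\subset C^0$ has no torsion. So the torsion of $H^n(K)$ injects into $T$.
\sk
The modules $H^n_{\mm}(\Om^j)$ vanish in large degrees, so $u$ is bijective on $C^{\bullet}$ in large degrees. As $u^{n'}T=0$, we get $H^1(C)_k=0$ for $k\gg0$. For such $k$, any element of $T_k$ lifts to some $x\in H^n(K)_k$, and $u^{n'}x=u^{n'}x'$ with $x'\in H^0(C)_k$. Then $x-x'$ is a lift which is torsion. This proves the lemma.
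\msn
{\bf 4.4.~Proof of Theorem~4.} Put $e_\ka:=w(\ka)-\sigma/2$, so that $\wt(\ka)=n'/2+e_\ka$. We take
$$S:=\{\ka\hbox{ basic}\mid|e_\ka|<1/(2a)\}.$$
Since $\sigma$ is close to $n'\ges3$, we have $w(\ka)\ges1+1/a$ for $\ka\in S$. The $e_\ka$ are distinct, because the $a_i$ are distinct primes. The involution $\ka\mapsto\ka^*:=\ka^0-\ka$ of $S$ changes the sign of $e_\ka$, and it has no fixed point, because the $a_i$ are odd. Set $q:=|S|/2$.
\sk
We first estimate $q$. Choose $\ka_i$ for $i<n'$ with $|\ka_i-(a_i-2)/2|\les a_i/(4n')$. These can be completed to a basic $\ka$ with $|e_\ka|\les1/(2a)$. Equality is impossible, since $a_1$ divides the denominator of $e_\ka$. As $d\les4n'a_1$, we get
$$q>c\,d^{\,n-2}\leqno(4.4.1)$$
with $c>0$ depending only on $n$.
\sk
Next, in ${\rm Coker}\,L_\al$ we have
$$z^\la=0\quad\hbox{if}\quad w(\la)>\sigma-1/a\ \ \hbox{and}\ \ \la\ne\ka^0.\leqno(4.4.2)$$
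To see this, we may assume $w(\la)\les\sigma$. Such a $\la$ is not basic, so $z^\la=z_i^{a_i-1}z^{\la'}$ for some $i$ and $\la'$. In $G$ we have
$$a_iz^\la=v\,\dd_i(z^{\la'})-(h_i-a_iz_i^{a_i-1})\,z^{\la'}.$$
The last term has weight at least $w(\la)+1/a>\sigma$. By (4.2.1) and (4.1.1), the first term on the right is congruent to a multiple of $\psi\,\dd_i(z^{\la'})$, which satisfies the same bound. So (4.4.2) follows from (4.2.2).
\sk
We now compute $u^2:T_k\to T_{k+2d}={\rm Coker}\,L_\al$, where $\al=k/d+1$. For $\la$ basic, (4.2.1) gives
$$v^2z^\la=\frac{1}{\wt(\la)+1-\al}\,\sum_{\ka\in S}c_\ka\,vz^{\la+\ka}.$$
Each $vz^{\la+\ka}$ either has weight greater than $\sigma$, or is equal to $\psi z^{\la+\ka}/(\wt(\la+\ka)-\al)$. If $\la\ne0$, then $w(\la)\ges1/a$, so $\psi z^{\la+\ka}$ has weight greater than $\sigma$. Hence $v^2z^\la=0$ for $\la\ne0$. For $\la=0$, we have $\psi z^\ka=c_{\ka^*}z^{\ka^0}$ by (4.4.2). Put $y_k:=n'/2-1-k/d$, and combine the terms for $\ka$ and $\ka^*$. We obtain
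$$v^2\cdot1=\frac{2y_k\,\Theta(y_k^2)}{\wt(0)-k/d}\,z^{\ka^0},\qquad\Theta(Y):=\sum_{\ka\in S,\ e_\ka>0}\frac{c_\ka c_{\ka^*}}{Y-e_\ka^2}.\leqno(4.4.3)$$
\sk
The $q$ poles $e_\ka^2$ are distinct, and the $q$ products $c_\ka c_{\ka^*}$ can be prescribed freely. By partial fractions, we can choose the $t_\ka$ so that
$$\Theta(Y)=\prod_{k=1}^{q-1}(Y-y_k^2)\Big/\prod_{\ka\in S,\ e_\ka>0}(Y-e_\ka^2).$$
Then (4.4.3) and (4.2.2) give
$$u^2T_k=0\ \ (0<k<q),\qquad u^2T_k\ne0\ \ (k\gg0),\qquad u^3T=0.$$
\sk
By Lemma~(4.3), the same three statements hold for the torsion of $H^n(K)$. Lemma~(1.2) then shows that $E_4=E_\infty$, and that $\mu_k^{(3)}=\mu_k^{(\infty)}$ for $k<q$. For $k\gg0$, take a torsion element $x\in H^n(K)_k$ with $u^2x\ne0$. It does not lie in $uH^n(K)+\Ker u^2$, since $u^3$ kills the torsion. Hence $\mu_k^{(3)}\ne\mu_k^{(\infty)}$.
\sk
It remains to check the hypotheses of Theorem~1. General hyperplane sections of $Z$ are smooth, and $Q=0$. Since $H^j(K)=0$ for $j<n$, only the highest row of $E_\infty$ is nonzero. So $\ddd_3:N^{(3)}_k\to M^{(3)}_{k-3d}$ is injective, and $\nu_k^{(3)}=0$ for $k<q$. By (4.4.1), we have $q>nd$ when $a_1$ is large. Condition (2) then holds for $r=3$.
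\sk
The left-hand side of (1) is at most $\sum_{k\equiv i}\mu_k^{(\infty)}$. This sum equals the right-hand side, since the reduced Milnor cohomology is concentrated in degree $n-1$, and each monodromy eigenspace of the Milnor cohomology for a $d$th root of unity has Euler characteristic $\chi(U)$, see \cite[2.4]{Sa3}. Theorem~4 is thus proved.
\msn
{\bf 4.5.~Example.} In (4.1), let $S=\{\ka\}$ with $\ka_i=[(a_i-2)/(n-2)]$ and $t_\ka=1$. Then $w(\ka)$ is close to $(n-1)/(n-2)>1$. Applying (4.2.1) repeatedly, we see that $v^{n-2}\cdot1$ is a nonzero multiple of the basic monomial $z^{(n-2)\ka}$ in ${\rm Coker}\,L_\al$. By Lemmas~(4.3) and (1.2)(ii), the spectral sequence does not degenerate at $E_{n-1}$. Since $p_f\les n-3$, Theorem~3 forces $p_f=n-3$. So its bound is attained for every value $p_f\ges1$.
\msn
{\bf 4.6.~Example.} Let $f=x^6+x^2y^4+y^5z$, a member of a family of free curves studied in \cite{SiTo}. The two relations
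$$y^2f_y=(4x^2+5yz)f_z,\qquad8y^3f_x-(12x^3-15xyz)f_y=(16xy^2+75xz^2)f_z$$
and the criterion in \cite{SaK} show that $Z$ is strongly free, with exponents $(2,3)$. Its unique singular point therefore has Tjurina number $5^2-2\cdot3=19$. The Milnor number is $20$, so this singularity is not weighted homogeneous. By \cite[Theorem~5.2]{DiSa}, the spectral sequence does not degenerate at $E_2$.
\sk
Now view $f$ as a polynomial of $n>3$ variables. It still defines a strongly free divisor, and the complex $K$ for three variables is a direct factor of the one for $n$ variables. So $E_3$ is optimal in Corollary~1 for every $n\ges3$.

\begin{thebibliography}{BGMM}
\bibitem[BaSa]{BaSa} Bath, D. and Saito, M., Twisted logarithmic complexes of positively weighted homogeneous divisors, arXiv:2203.11716.
\bibitem[Bo]{Bo} Bott, R., Homogeneous vector bundles, Ann. of Math. 66 (1957), 203--248.
\bibitem[BGMM]{BGMM} Brian\c con, J., Granger, M., Maisonobe, Ph. and Miniconi, M., Algorithme de calcul du polyn\^ome de Bernstein: cas non d\'eg\'en\'er\'e, Ann. Inst. Fourier 39 (1989), 553--610.
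\bibitem[CaNa]{CaNa} Calder\'on-Moreno, F.J. and Narv\'aez-Macarro, L., Dualit\'e et comparaison sur les complexes de de Rham logarithmiques par rapport aux diviseurs libres, Ann. Inst. Fourier 55 (2005), 47--75.
\bibitem[De]{De} Deligne, P., \'Equations diff\'erentielles \`a points singuliers r\'eguliers, Lect. Notes in Math. 163, Springer, 1970.
\bibitem[Di]{Di} Dimca, A., Singularities and Topology of Hypersurfaces, Springer, 1992.
\bibitem[DiSa]{DiSa} Dimca, A. and Saito, M., Koszul complexes and spectra of projective hypersurfaces with isolated singularities, arXiv:1212.1081.
\bibitem[DiSt]{DiSt} Dimca, A. and Sticlaru, G., Computing Milnor fiber monodromy for some projective hypersurfaces, arXiv:1703.07146.
\bibitem[Ei]{Ei} Eisenbud, D., Commutative Algebra with a View Toward Algebraic Geometry, Springer, 1995.
\bibitem[HTT]{HTT} Hotta, R., Takeuchi, K. and Tanisaki, T., $D$-Modules, Perverse Sheaves, and Representation Theory, Birkh\"auser, 2008.
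\bibitem[Ka]{Ka} Kashiwara, M., $B$-functions and holonomic systems, Invent. Math. 38 (1976), 33--53.
\bibitem[LiTe]{LiTe} Lipman, J. and Teissier, B., Pseudo-rational local rings and a theorem of Brian\c con-Skoda about integral closures of ideals, Michigan Math. J. 28 (1981), 97--116.
\bibitem[SaK]{SaK} Saito, K., Theory of logarithmic differential forms and logarithmic vector fields, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.
\bibitem[Sa1]{Sa1} Saito, M., Multiplier ideals, $b$-function, and spectrum of a hypersurface singularity, Compos. Math. 143 (2007), 1050--1068.
\bibitem[Sa2]{Sa2} Saito, M., Bernstein-Sato polynomials for projective hypersurfaces with weighted homogeneous isolated singularities, arXiv:1609.04801.
\bibitem[Sa3]{Sa3} Saito, M., Roots of Bernstein-Sato polynomials of certain homogeneous polynomials with two-dimensional singular loci, arXiv:1703.05741.
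\bibitem[Sa4]{Sa4} Saito, M., Degeneration of pole order spectral sequences for hyperplane arrangements of 4 variables, arXiv:1902.03838.
\bibitem[SiTo]{SiTo} Simis, A. and Toh\v aneanu, \c S.O., Homology of homogeneous divisors, Israel J. Math. 200 (2014), 449--487.
\bibitem[Wa]{Wa} Walther, U., The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$, Invent. Math. 207 (2017), 1239--1287.
\end{thebibliography}
\end{document}
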